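\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, width=6in, height=9in, centering]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\link}{link}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Allen--Cahn interfaces with boundary via inner variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\subset\R^n$ be a compact submanifold of codimension two. Guaraco and Lynch proved that critical points of the Allen--Cahn functional on the spanning line bundle over $\R^n\setminus\Gamma$, if bounded in length and energy, subconverge as $\eps\to0$ to an integer rectifiable varifold which has no mass on $\Gamma$ and is stationary for variations tangent to $\Gamma$. We give a short proof of this theorem, which needs neither regularity of the sections at $\Gamma$ nor a pointwise estimate for the discrepancy near $\Gamma$. The limiting energy is bounded by a multiple of its potential part, and a Pohozaev identity shows that the potential part cannot concentrate in codimension two. We also give a shorter proof that, in $\R^3$, minimizing sections converge to a smooth solution of Plateau's problem.
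\end{abstract}

\maketitle

\section{Introduction}

The Allen--Cahn energy
\[
E_\eps(u)=\int e_\eps(u)\,dx,\qquad e_\eps(u):=\eps\frac{|\nabla u|^2}{2}+\frac{W(u)}{\eps},\qquad W(u):=\frac14(1-|u|^2)^2,
\]
approximates the area of the interface between the phases $u\approx\pm1$. For minimizers this goes back to Modica and Mortola \cite{MM,Modica}. For arbitrary critical points of bounded energy, Hutchinson and Tonegawa \cite{HT} showed that the limiting interface is a stationary integer rectifiable varifold.

To produce interfaces with a prescribed boundary $\Gamma$, Fr\"ohlich and Struwe \cite{FS} replaced functions by sections of a line bundle which twists around $\Gamma$; see also Baldo--Orlandi \cite{BO} for bundles over closed manifolds. Guaraco and Lynch \cite{GL} then extended the theorem of Hutchinson--Tonegawa up to $\Gamma$ and applied it to Plateau's problem. Planar solutions in this framework have since been constructed by Badran, del Pino and Guaraco \cite{BPG}. Our purpose is to give a simpler proof of the convergence theorem of \cite{GL}.

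Throughout, $n\geq2$ and $\Gamma\subset\R^n$ is a smooth compact submanifold of codimension two, without boundary. We let $M$ be an open ball or $\R^n$, and put $X=M\setminus\Gamma$. The \emph{spanning bundle} $L\to X$ is the real line bundle, with metric and flat metric connection $\nabla$, whose holonomy along a loop is $-1$ exactly when the loop links $\Gamma$ an odd number of times. A section $u$ is \emph{critical} for $E_\eps$ if it solves
\begin{equation}\label{AC}
\eps^2\Delta u=W'(u):=(|u|^2-1)u\qquad\text{in }X.
\end{equation}
Bounded weak solutions are smooth in $X$. Let $\nu$ be the unit normal to the level sets of $u$, defined up to sign and chosen arbitrarily where $\nabla u=0$. The \emph{energy measure} of $u$ is $e_\eps(u)\,dx$, and its \emph{associated varifold} is the $(n-1)$-varifold on $M$ given by
\[
\phi\mapsto\frac1\sigma\int_X\phi(x,\nu^\perp)\sqrt{\frac{W(u)}{2}}\,|\nabla u|\,dx .
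\]
Here $2\sigma$ is the energy of the heteroclinic $H(t)=\tanh(t/\sqrt2)$. By the coarea formula, this is the weighted average of level sets used in \cite{HT,GL}.

\begin{theorem}[Guaraco--Lynch]\label{main}
Let $\eps_k\to0$, and let $u_k$ be sections of $L$, critical for $E_{\eps_k}$, such that
\begin{equation}\label{bounds}
\sup_X|u_k|\leq C_0,\qquad E_{\eps_k}(u_k)\leq C_1 .
\end{equation}
Denote their energy measures by $\mu_k$ and their associated varifolds by $V_k$. Along a subsequence, the following hold.
\begin{enumerate}[(i)]
\item $V_k$ weak*-converges to an integer rectifiable $(n-1)$-varifold $V$ on $M$, and $\delta V(g)=0$ for every $g\in C^1_0(M,\R^n)$ whose restriction to $\Gamma$ is tangent to $\Gamma$.
\item $\mu_k/2\sigma$ weak*-converges to $\|V\|$ on $M$.
\item The set $\Sigma:=\supp\|V\|$ contains $\Gamma\cap M$.
\item $\|V\|(\Gamma\cap M)=0$. The density exists at every $p\in\Sigma$, and with $C=C(n,\Gamma,C_1)$,
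\[
2^{1-n}\leq\Theta^{n-1}(\|V\|,p)\leq C\big(1+\dist(p,\partial M)^{1-n}\big).
\]
\item $|u_k|\to1$ in $C^0_{\loc}(X\setminus\Sigma)$. For each $\tau\in(0,1)$, the sets $S_k:=\{|u_k|\leq\tau\}$ Hausdorff-converge to $\Sigma$ in compact subsets of $M$. That is, for $K\subset M$ compact, $r>0$ and $k$ large, $S_k\cap K$ lies within distance $r$ of $\Sigma$, and $\Sigma\cap K$ lies within distance $r$ of $S_k$.
\end{enumerate}
If $M=\R^n$, the term involving $\partial M$ is absent and $\Sigma$ is compact.
\end{theorem}

This contains both the local and the global versions of the result, \cite[Theorems~1.1 and~1.2]{GL}; see Section~\ref{bundles} for the identification of the bundles.

\subsection{Minimizing sections and Plateau's problem}
For $n\geq 3$ and $M=\R^n$, the direct method gives a minimizer of $E_\eps$ among all $W^{1,2}_{\loc}$ sections of $L$ \cite{FS,GL}. For completeness we also reprove the principal application of Theorem~\ref{main}, which is \cite[Theorem~1.5]{GL}.

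\begin{theorem}[Guaraco--Lynch]\label{plateau}
Let $M=\R^3$ and $\eps_k\to0$, and suppose $u_k$ minimizes $E_{\eps_k}$. Then \eqref{bounds} holds, and the varifold $V$ of Theorem~\ref{main} is induced, with multiplicity one, by a smooth compact surface $\Sigma$ with $\partial\Sigma=\Gamma$. Moreover, $\mathcal H^2(\Sigma)\leq\mathcal H^2(\Sigma')$ for every smooth properly embedded surface $\Sigma'$ with $\partial\Sigma'=\Gamma$.
\end{theorem}

The existence of such a surface was first obtained from the work of Fleming \cite{Fleming} and Allard \cite{Allard,AllardB}. We do not revisit the further results of \cite{GL} on sections of bounded index and on minimizers in higher dimensions.

\subsection{Key steps in the proofs}
As in \cite{GL}, we take the interior theory of \cite{HT} as known. It gives no information at $\Gamma$, where the difficulty lies. The proof in \cite{GL} meets this difficulty by showing that the discrepancy $\eps|\nabla u|^2/2-W(u)/\eps$, which may be unbounded near $\Gamma$, tends to zero in $L^1_{\loc}(M)$. It uses derivative estimates at $\Gamma$, obtained on a branched double cover following \cite{FS}, sharpened maximum principle estimates in the interior, and an almost-monotonicity formula at $\Gamma$ for positive $\eps$.

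We replace these ingredients by three short arguments. Let $\mu$ and $\beta$ be the limits of the energy measures and of their potential parts.
\begin{enumerate}[(1)]
\item Since $W''\geq-1$, a critical section minimizes energy up to a quadratic error. It is therefore stationary under flows which preserve $\Gamma$ (Lemma~\ref{inner}).
\item Testing \eqref{AC} with cutoffs of $W'(u)$ and $u$ gives $\mu\leq A\beta$ for a constant $A$ (Lemma~\ref{potential}).
\item For a dilation of the two directions normal to $\Gamma$, the gradient terms in the inner variation have a good sign. This gives $\beta(\Gamma)=0$, and hence $\mu(\Gamma)=0$ (Proposition~\ref{nomass}).
\end{enumerate}
Once $\mu(\Gamma)=0$, the interior theory extends across $\Gamma$. No result of \cite{FS} or \cite{GL} is used in the proofs.

These arguments have precedents. The first adapts the usual proof that minimizers are stationary. Bounding the energy by the potential, and the potential by Pohozaev's identity, is a strategy used by Bethuel \cite{Bethuel} for planar Allen--Cahn systems, where the discrepancy has no sign; we apply it transversally to $\Gamma$. Using the convexity of $W$ near its wells to control the energy there is standard, see for example \cite{Chen,HT}. The boundary monotonicity formula for the limit varifold is Allard's \cite[3.4]{AllardB}, see also \cite{Bourni}, and we include its short proof. The use of small linking loops for the lower density bound is taken from \cite{GL}.

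For Theorem~\ref{plateau} we follow the outline of \cite{GL}: a boundary tangent cone consists of an odd number of halfplanes, and minimality allows only one. We let $\eps\to0$ before blowing up. The classical theory of perimeter minimizers then suffices, and the estimates for stable solutions in \cite{TW,CM} are not needed.

\section{The spanning bundle}\label{bundles}

Write $\rho=\dist(\cdot,\Gamma)$, and fix $\delta_0=\delta_0(\Gamma)\in(0,1]$ such that $\{\rho<2\delta_0\}$ is a tubular neighbourhood of $\Gamma$. In this neighbourhood let $\pi$ be the nearest point projection to $\Gamma$, and let $P(x)$ be the orthogonal projection onto the normal plane to $\Gamma$ at $\pi(x)$. Both are smooth, and $D\pi=I-P$ on $\Gamma$. Since $\Gamma$ has codimension two,
\begin{equation}\label{tube}
|\{\rho<s\}|\leq C(\Gamma)\,s^2\qquad\text{for }s\leq\delta_0 .
\end{equation}

For a loop $c$ in $\R^n\setminus\Gamma$, let $\link(c,\Gamma)\in\Z_2$ be the parity of the number of points in which a transverse disc bounded by $c$ meets $\Gamma$. This defines a homomorphism $\pi_1(X)\to\Z_2$, and $L$ is the corresponding line bundle. Over a simply connected open subset of $X$ it has a parallel unit section, by means of which we regard sections as functions.

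A \emph{meridian} is a circle in $M$ of radius $r<\delta_0$, centred at some $q\in\Gamma$ and lying in the normal plane at $q$. It links $\Gamma$ once, so every continuous section of $L$ vanishes somewhere on it. For $M=\R^n$, nontriviality on all meridians characterises the spanning bundle of \cite{GL}. In \cite[Theorem~1.1]{GL}, $M$ is a ball and $X$ is diffeomorphic to the complement of an $(n-2)$-plane. Then $\Gamma$ meets $M$, so $L$ is nontrivial. As $\pi_1(X)=\Z$, it is the only nontrivial line bundle over $X$, which is the one considered there.

\section{Integral estimates for critical sections}\label{estimates}

\subsection{Outer and inner variations}
In this subsection $u$ is a bounded critical section with $E_\eps(u)<\infty$. We first observe that test sections need not vanish near $\Gamma$.

\begin{lemma}\label{outer}
Let $\psi$ be a bounded, locally Lipschitz section of $L$ which vanishes outside a compact subset of $M$ and satisfies $\int_X|\nabla\psi|^2<\infty$. Then
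\[
\int_X\eps\langle\nabla u,\nabla\psi\rangle+\frac1\eps\langle W'(u),\psi\rangle\,dx=0 .
\]
\end{lemma}

\begin{proof}
Let $\chi_s=\min\{1,(\rho/s-1)_+\}$. Then $\chi_s\psi$ has compact support in $X$, so the identity holds for $\chi_s\psi$. The term containing $\nabla\chi_s$ is at most
\[
\eps\sup|\psi|\,\|\nabla\chi_s\|_{L^2}\,\|\nabla u\|_{L^2(X\cap\{\rho<2s\})} .
\]
As $s\to0$ this tends to zero, because $\|\nabla\chi_s\|_{L^2}$ is bounded by \eqref{tube}. The other terms converge by dominated convergence.
\end{proof}

The stress-energy tensor of $u$ is $T:=e_\eps(u)I-\eps|\nabla u|^2\,\nu\otimes\nu$. Note that $|T|\leq C(n)e_\eps(u)$.

\begin{lemma}\label{inner}
If $g\in C^1_0(M,\R^n)$ and $g|_\Gamma$ is tangent to $\Gamma$, then $\int_XT\cdot Dg\,dx=0$.
\end{lemma}

\begin{proof}
The flow $F_t$ of $g$ consists of $C^1$ diffeomorphisms which preserve $M$ and $\Gamma$, and hence $X$. Let $u_t(x)$ be the parallel transport of $u(F_t(x))$ back to $x$ along the flow line. In local parallel trivialisations $u_t=\pm u\circ F_t$. Since $DF_t=I+tDg+o(t)$ uniformly, the change of variables $y=F_t(x)$ gives
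\begin{equation}\label{expansion}
E_\eps(u_t)=E_\eps(u)-t\int_XT\cdot Dg\,dx+o(t).
\end{equation}
The section $\psi=u_t-u$ vanishes outside $\supp g$ and is admissible in Lemma~\ref{outer}. Integrating $\nabla u$ along flow lines shows that $\|\psi\|_{L^2}\leq C(g)|t|\,\|\nabla u\|_{L^2}$ for $|t|\leq1$. Since $W''(u)=3|u|^2-1\geq-1$, we have
\[
E_\eps(u_t)-E_\eps(u)\geq\int_X\eps\langle\nabla u,\nabla\psi\rangle+\frac1\eps\langle W'(u),\psi\rangle-\frac{|\psi|^2}{2\eps}\,dx=-\frac{\|\psi\|_{L^2}^2}{2\eps}=O(t^2).
\]
This holds for both signs of $t$, so the linear term in \eqref{expansion} vanishes.
\end{proof}

\subsection{Energy does not concentrate on the boundary}
Now let $u_k$ be as in Theorem~\ref{main}. Passing to a subsequence, we may assume that
\[
\mu_k\to\mu,\qquad\eps_k^{-1}W(u_k)\,dx\to\beta,\qquad V_k\to V
\]
in the weak* sense on $M$. The last convergence is available because $2\sigma\|V_k\|\leq\mu_k$.

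\begin{lemma}\label{potential}
There is a constant $A=A(n,C_0)$ such that $\mu\leq A\beta$ on $M$.
\end{lemma}

\begin{proof}
Fix a nonnegative $\varphi\in C^1_0(M)$. We take $k$ large and drop it from the notation; constants implicit in $O(\cdot)$ are independent of $k$. Apply Lemma~\ref{outer} with $\psi=\varphi W'(u)$ and discard the nonnegative term $\varphi|W'(u)|^2/\eps$. Since $|W'(u)||\nabla u|\leq2C_0e_\eps(u)$, we get
\[
\int_X\eps\varphi W''(u)|\nabla u|^2\leq\eps\int_X|\nabla\varphi||W'(u)||\nabla u|=O(\eps).
\]
The identity $W''=1-9W+(W'')^2/4$ shows that $W''\geq1-9W$, so
\begin{equation}\label{ninew}
\int_X\eps\varphi|\nabla u|^2\leq9\int_X\eps\varphi W(u)|\nabla u|^2+O(\eps).
\end{equation}

If $x\in\supp\varphi$ and $\rho(x)\geq\eps$, then $B_\eps(x)\subset X$. In this ball $|u|\leq C_0$ and $|\Delta u|\leq C(C_0)\eps^{-2}$, so the interior gradient estimate for Poisson's equation gives $\eps|\nabla u(x)|\leq C(n,C_0)$. Such points contribute at most $C(n,C_0)\int\varphi W(u)/\eps$ to the right-hand side of \eqref{ninew}.

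For the remaining points, fix $\eta\in C^1_0(M)$ equal to $1$ on $\supp\varphi$, and let $\zeta=\eta\min\{1,(2-\rho/\eps)_+\}$. Lemma~\ref{outer} with $\psi=\zeta^2u$, followed by Young's inequality and \eqref{tube}, gives
\[
\int_X\zeta^2|\nabla u|^2\leq4C_0^2\int_X|\nabla\zeta|^2+\frac{2}{\eps^2}\int_X\zeta^2=O(1).
\]
As $W(u)$ is bounded, the set $\{\rho<\eps\}$ contributes $O(\eps)$ to \eqref{ninew}. Altogether $\int\varphi\,e_\eps(u)\leq A\int\varphi W(u)/\eps+O(\eps)$, and we let $k\to\infty$.
\end{proof}

\begin{proposition}\label{nomass}
We have $\mu(\Gamma\cap M)=0$.
\end{proposition}

\begin{proof}
Fix a nonnegative $\varphi\in C^1_0(M)$ and a smooth nonincreasing function $\gamma$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For $\delta<\delta_0$ set
\[
\varphi_\delta=\varphi\,\gamma(\rho/\delta),\qquad g=\varphi_\delta\,(x-\pi(x)).
\]
Then $g$ vanishes on $\Gamma$, and $|Dg-\varphi_\delta P|\leq C(\Gamma)\rho(\varphi_\delta+|\nabla\varphi_\delta|)$. Since $P$ has rank two, the stress-energy tensor $T_k$ of $u_k$ satisfies
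\[
T_k\cdot P=2e_{\eps_k}(u_k)-\eps_k|\nabla u_k|^2|P\nu_k|^2\geq2W(u_k)/\eps_k .
\]
We insert $g$ into Lemma~\ref{inner} and let $k\to\infty$, to obtain
\[
\int_{\Gamma\cap M}\varphi\,d\beta\leq\int_M\varphi_\delta\,d\beta\leq C\int_M\rho(\varphi_\delta+|\nabla\varphi_\delta|)\,d\mu .
\]
The last integrand is bounded independently of $\delta$ and vanishes outside $\{0<\rho<\delta\}$. Since $\mu$ is finite, its integral tends to zero as $\delta\to0$. Thus $\beta(\Gamma\cap M)=0$, and Lemma~\ref{potential} gives the claim.
\end{proof}

\section{The limiting varifold}\label{varifold}

We keep the subsequence chosen above, and write $\Sigma=\supp\|V\|$ and $\omega=\omega_{n-1}$ for the volume of the unit ball in $\R^{n-1}$.

\subsection{The interior theory}
We use the following form of \cite[Theorem~1]{HT}. There the conclusions are stated along a subsequence. Once the limit varifold is fixed, they hold for the whole sequence, since the theorem can be applied to every subsequence.

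\begin{theorem}[Hutchinson--Tonegawa]\label{HT}
Let $\eps_k\to0$, and let $v_k$ be real-valued solutions of $\eps_k^2\Delta v_k=W'(v_k)$ in a ball $U$, with uniformly bounded supremum norm and energy. Suppose their associated varifolds converge to $V$. Then $V$ is stationary and integer rectifiable in $U$, and the energy measures converge to $2\sigma\|V\|$. Moreover, $|v_k|\to1$ locally uniformly in $U\setminus\supp\|V\|$, and $\dist(p,\{|v_k|\leq\tau\})\to0$ for all $p\in\supp\|V\|$ and $\tau\in(0,1)$.
\end{theorem}

This applies to $u_k$ in every ball contained in $X$. In particular, $V$ is stationary and integer rectifiable in $X$. The interior monotonicity formula \cite[\S17]{Simon} then gives
\begin{equation}\label{interior}
\omega\leq\omega\,\Theta^{n-1}(\|V\|,p)\leq r^{1-n}\|V\|(B_r(p))\qquad\text{if $p\in\Sigma$ and $B_r(p)\subset X$.}
\end{equation}

\subsection{Convergence up to the boundary}
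The counterpart of \eqref{interior} on $\Gamma$ is the following lemma of Allard.

\begin{lemma}\label{monotone}
Let $V$ be an $(n-1)$-varifold on $M$ such that $\delta V(g)=0$ whenever $g\in C^1_0(M,\R^n)$ and $g|_\Gamma$ is tangent to $\Gamma$. There is $\Lambda=\Lambda(n,\Gamma)$ such that, for $q\in\Gamma\cap M$, the function $e^{\Lambda r}r^{1-n}\|V\|(B_r(q))$ is nondecreasing for $0<r<\min\{\delta_0,\dist(q,\partial M)\}$.
\end{lemma}

\begin{proof}
Let $t=|x-q|$ and $h(x)=P(x)(\pi(x)-q)$. Both $h$ and $Dh$ vanish at $q$, so $|h|\leq Ct^2$ and $|Dh|\leq Ct$ in $B_{\delta_0}(q)$. With $\gamma$ as in Proposition~\ref{nomass}, the field
\begin{equation}\label{radial}
g=\gamma(t/r)\,(x-q-h(x))
\end{equation}
is tangent to $\Gamma$ along $\Gamma$. Since $\gamma'\leq0$, on any hyperplane $S$ we have
\[
\Div_Sg\geq(n-1-Cr)\,\gamma(t/r)+(1+Cr)\,(t/r)\gamma'(t/r),
\]
where $C=C(n,\Gamma)$. Thus $m(r):=\int\gamma(t/r)\,d\|V\|$ satisfies $(1+Cr)\,rm'\geq(n-1-Cr)m$, which implies $rm'\geq(n-1-nCr)m$. So $e^{nCr}r^{1-n}m(r)$ is nondecreasing. Now let $\gamma$ increase to the characteristic function of $[0,1)$.
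\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Mass and integrality.} By Proposition~\ref{nomass} and the inequality $2\sigma\|V\|\leq\mu$, neither $\mu$ nor $\|V\|$ has mass on $\Gamma$. By Theorem~\ref{HT}, $\mu=2\sigma\|V\|$ and $V$ is integer rectifiable in $X$. Both statements therefore hold in $M$. In particular (ii) holds.

\emph{Step 2: Stationarity.} Put $a_k=\sqrt{\eps_k/2}\,|\nabla u_k|$ and $b_k=\sqrt{W(u_k)/\eps_k}$. Then $\mu_k-2\sigma\|V_k\|=(a_k-b_k)^2\,dx$, so $a_k-b_k\to0$ in $L^2_{\loc}(M)$ by Step~1. Since $a_k$ is bounded in $L^2$,
\[
T_k-2a_kb_k(I-\nu_k\otimes\nu_k)=(a_k-b_k)^2I-2a_k(a_k-b_k)\,\nu_k\otimes\nu_k\to0\quad\text{in }L^1_{\loc}(M).
\]
For $g$ as in (i), this and Lemma~\ref{inner} give
\[
2\sigma\,\delta V(g)=\lim_{k\to\infty}\int_X2a_kb_k(I-\nu_k\otimes\nu_k)\cdot Dg=\lim_{k\to\infty}\int_XT_k\cdot Dg=0 .
\]
This proves (i). By Lemma~\ref{monotone}, the density exists at points of $\Gamma\cap M$.

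\emph{Step 3: The lower density bound.} On $\Sigma\setminus\Gamma$ the bound follows from \eqref{interior}. Let $q\in\Gamma\cap M$, and consider the meridian about $q$ of small radius $r$. Each $u_k$ has a zero on it, whereas $|u_k|\to1$ locally uniformly in $X\setminus\Sigma$. So the meridian contains a point $p\in\Sigma$. Since $\rho(p)=r$, \eqref{interior} gives
\[
\|V\|(B_{2r}(q))\geq\|V\|(B_r(p))\geq\omega r^{n-1}.
\]
Hence $q\in\Sigma$ and $\Theta^{n-1}(\|V\|,q)\geq2^{1-n}$. In particular (iii) holds.

\emph{Step 4: The upper density bound.} Given $p\in\Sigma$, let $d=\frac14\min\{\delta_0,\dist(p,\partial M)\}$. We claim that
\[
\omega\,\Theta^{n-1}(\|V\|,p)\leq e^{\Lambda}d^{1-n}\|V\|(M).
\]
If $\rho(p)\geq d$ this follows from \eqref{interior}, and if $\rho(p)=0$ it follows from Lemma~\ref{monotone}. Otherwise, put $r=\rho(p)$ and $q=\pi(p)$. Since $B_r(p)\subset B_{2r}(q)$ and $\dist(q,\partial M)>3d$, we may combine these two results to get
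\[
\omega\,\Theta^{n-1}(\|V\|,p)\leq r^{1-n}\|V\|(B_{2r}(q))\leq e^{2\Lambda d}d^{1-n}\|V\|(B_{2d}(q)).
\]
This proves the claim, and (iv) follows because $\|V\|(M)\leq C_1/2\sigma$. If $M=\R^n$, then \eqref{interior} also gives $\omega\rho(p)^{n-1}\leq C_1/2\sigma$ for all $p\in\Sigma$, so $\Sigma$ is compact.

\emph{Step 5: Hausdorff convergence.} The first assertion of (v) is part of Theorem~\ref{HT}. By (iii), the set $\{x\in K:\dist(x,\Sigma)\geq r\}$ is a compact subset of $X\setminus\Sigma$, so it is disjoint from $S_k$ for large $k$. Conversely, $\Sigma\setminus\Gamma$ is dense in $\Sigma$ because $\|V\|$ has no mass on $\Gamma$. We can therefore cover $\Sigma\cap K$ by finitely many balls of radius $r/2$ centred on $\Sigma\setminus\Gamma$. By Theorem~\ref{HT}, each of them meets $S_k$ for large $k$.
\end{proof}

\section{Minimizing sections in dimension 3}\label{minimizers}

In this section $M=\R^3$ and $u_k$ minimizes $E_{\eps_k}$. We use four classical facts. In the first two, $U\subset\R^3$ is open and minimality refers to compactly supported perturbations in $U$.
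\begin{enumerate}[(a)]
\item Let $v_k:U\to[-1,1]$ be minimizers of $E_{\eps_k}$ with bounded energy. A subsequence converges in $L^1_{\loc}$ to $1_\Omega-1_{U\setminus\Omega}$, where $\Omega$ minimizes perimeter, and the energy measures converge to $2\sigma$ times the perimeter measure of $\Omega$ (\cite{MM,Modica}; see also \cite[Theorem~2]{HT}).
\item The boundary of a perimeter minimizer in $U$ is a smooth embedded minimal surface. Every sequence of minimizers subconverges to a minimizer, and the boundaries converge locally smoothly with multiplicity one \cite{Giusti,Maggi}.
\item Suppose an integer rectifiable $2$-varifold is stationary in $\R^3\setminus\Gamma$, has no mass on $\Gamma$, and has density $1/2$ at $p\in\Gamma$. Then near $p$ its support is a $C^{1,\alpha}$ surface with boundary $\Gamma$ \cite[\S4]{AllardB}, which is smooth up to the boundary by Schauder theory.
\item If $K\subset\R^3$ is a Lipschitz image of a compact subset of $\R^2$, then $|\{\dist(\cdot,K)<t\}|/2t\to\mathcal H^2(K)$ as $t\to0$ \cite[3.2.39]{Federer}.
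\end{enumerate}

One comparison provides both the energy bound and the minimality of the limit.

\begin{lemma}\label{competitor}
Let $K$ be the union of the images of the simplices of a Lipschitz singular $2$-chain mod~$2$ with boundary $\Gamma$. Then $\limsup_kE_{\eps_k}(u_k)\leq2\sigma\mathcal H^2(K)$.
\end{lemma}

\begin{proof}
A loop disjoint from $K$ has even linking number with $\Gamma$, so $L$ has a parallel unit section $e$ over $\R^3\setminus K$. Let $d=\dist(\cdot,K)$ and $v=H(d/\eps)e$, extended by zero on $K$. This section is locally Lipschitz, and $e_\eps(v)=\eps^{-1}f(d/\eps)$ almost everywhere, where $f=(H')^2$. By (d), $|\{d<t\}|\leq C(t+t^3)$ for all $t>0$. As $\eps\to0$, Fubini's theorem and dominated convergence give
\[
E_\eps(v)=\int_0^\infty-f'(s)\,\frac{|\{d<\eps s\}|}{\eps}\,ds\to2\mathcal H^2(K)\int_0^\infty f(s)\,ds=2\sigma\mathcal H^2(K).
\]
The claim follows by comparing $u_k$ with $v$ for $\eps=\eps_k$.
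\end{proof}

\begin{proof}[Proof of Theorem~\ref{plateau}]
\emph{Step 1: The interior.} We have $|u_k|\leq1$, since otherwise $u_k/\max\{1,|u_k|\}$ would have less energy. Lemma~\ref{competitor}, applied to a cone over $\Gamma$, bounds the energies. So Theorem~\ref{main} applies.

By (a) and a diagonal argument, we may assume that $u_k$ converges in $L^1_{\loc}(X)$ to a section $u_\infty$ of unit length. In each simply connected open subset of $X$, the set $\{u_\infty=1\}$ minimizes perimeter and its perimeter measure is $\|V\|$. By (b), $\Sigma\setminus\Gamma$ is a smooth minimal surface on which $V$ has multiplicity one. The section $u_\infty$ is parallel off $\Sigma$ and changes sign across it. Consequently,
\begin{equation}\label{parity}
\#(c\cap\Sigma)\equiv\link(c,\Gamma)\pmod 2
\end{equation}
for every embedded loop $c$ in $X$ transverse to $\Sigma$.

\emph{Step 2: Area minimality.} Step~1 and Lemma~\ref{competitor} give $\mathcal H^2(\Sigma)=\|V\|(\R^3)\leq\mathcal H^2(K)$ for every $K$ as in that lemma. If $\Sigma'$ is compact, we take $K=\Sigma'$. Suppose $\Sigma'$ is noncompact and has finite area. By the coarea formula and Sard's theorem, there are large spheres which meet $\Sigma'$ transversally in closed curves of arbitrarily small total length $\lambda$. Discard the part of $\Sigma'$ outside such a sphere, and cone off each curve from one of its points. The resulting $K$ has area at most $\mathcal H^2(\Sigma')+\lambda^2$. In both cases $\mathcal H^2(\Sigma)\leq\mathcal H^2(\Sigma')$.

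\emph{Step 3: Blowing up at the boundary.} Fix a point of $\Gamma$, which we take to be the origin, and let $\Theta$ be the density of $\|V\|$ there. We may assume that the tangent line $\ell=T_0\Gamma$ is the $x_3$-axis. By (b), for some $r_i\to0$ the surfaces $\Sigma_i=\Sigma/r_i$ converge, locally smoothly and with multiplicity one, to a properly embedded minimal surface $\Sigma_\infty$ in $\R^3\setminus\ell$. This surface bounds a perimeter minimizer in each convex open set compactly contained in $\R^3\setminus\ell$.

No area is lost on $\ell$. Indeed, for fixed $R>1>s>0$ and large $i$, the part of $B_R(0)$ within distance $s$ of $\ell$ is covered by $O(R/s)$ balls of radius $3s$ centred on $\Gamma/r_i$. By Lemma~\ref{monotone}, $\Sigma_i$ has area $O(s^2)$ in each of them. So $\Sigma_i\to\Sigma_\infty$ as varifolds in $\R^3$, and $\mathcal H^2(\Sigma_\infty\cap B_R(0))=\Theta\omega R^2$ for all $R>0$.

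After rescaling, the fields \eqref{radial} converge in $C^1$ to $\gamma(|x|/r)x$, so $\Sigma_\infty$ is stationary for these fields. Writing $t=|x|$ and $x^\perp$ for the part of $x$ normal to $\Sigma_\infty$, we get
\[
\int_{\Sigma_\infty}\frac{|x^\perp|^2}{rt}\,\gamma'(t/r)\,d\mathcal H^2=\int_{\Sigma_\infty}2\gamma(t/r)+(t/r)\gamma'(t/r)\,d\mathcal H^2=2\Theta\omega\int_0^\infty\frac{d}{dt}\big(t^2\gamma(t/r)\big)\,dt=0 .
\]
Since $r>0$ is arbitrary, $x^\perp=0$ everywhere and $\Sigma_\infty$ is a cone.

Each component of $\Sigma_\infty\cap S^2$ is therefore either a great circle which avoids the poles $\ell\cap S^2$, or a great half-circle joining them. A component of the first kind would meet every other component, and so would be the only one. A small circle about a pole would then miss $\Sigma_i$ for large $i$, contradicting \eqref{parity}. Hence $\Sigma_\infty$ consists of $N=2\Theta$ halfplanes bounded by $\ell$. Applying \eqref{parity} to $\Sigma_i$ and the equator shows that $N$ is odd.

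\emph{Step 4: There is only one halfplane.} Suppose $N\geq3$. After a rotation, two consecutive halfplanes bound a wedge $Z=\{|x_2|<x_1\tan\theta\}$ with $0<\theta\leq\pi/3$. For $0<s<1$ and $R>0$, let $Q=Z\cap\{s<x_1<1,\ |x_3|<R\}$. By Step~3, $Z$ minimizes perimeter in a convex neighbourhood of $\overline Q$. But removing $Q$ from $Z$ changes the perimeter by at most
\[
\frac{4R}{\cos\theta}\big((1+s)\sin\theta-(1-s)\big)+2\tan\theta ,
\]
which is negative when $s$ is small and $R$ is large. So $N=1$ and $\Theta=1/2$. This holds at every point of $\Gamma$, and (c) shows that the compact set $\Sigma$ is a smooth surface with boundary $\Gamma$.
\end{proof}

\end{document}
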